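\documentclass[12pt,a4paper]{amsart}
\usepackage{a4wide,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{corol}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newcommand{\Oc}{\mathcal O}
\newcommand{\PP}{\mathbb P}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\fE}{\mathfrak E}
\newcommand{\hgrass}{\mathfrak{Gr}}
\DeclareMathOperator{\ch}{ch}

\begin{document}
\title{Semistability vs.\ nefness via Bogomolov's inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of Bruzzo and Hern\'andez Ruip\'erez asserts that a Higgs bundle on a complex projective manifold is semistable with vanishing discriminant if and only if certain classes $\lambda_s$ are nef. We give a short proof of the ``if'' part. The ``only if'' part is false as stated in every rank $r\ge3$. We prove it for ordinary bundles and in rank two, and we show that the equivalence holds for all Higgs bundles once nefness is weakened to the nonnegativity of certain top self-intersections of the classes $\lambda_s$. The proofs use Bogomolov's inequality, but no structure theory for the case of equality.
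\end{abstract}
\maketitle

\section{Introduction}
Let $E$ be a vector bundle of rank $r\ge2$ on a connected complex projective manifold $X$ of dimension $n$, with a polarization $H$. On the bundle $\PP E$ of rank one quotients consider the class
$$\lambda=c_1(\Oc_{\PP E}(1))-\delta,\qquad \delta=\tfrac1r\,c_1(E)$$
(we usually omit pullbacks of classes from the notation). When $X$ is a curve, Miyaoka \cite{Mi} proved that $\lambda$ is nef exactly when $E$ is semistable. In higher dimension one must also require the vanishing of the discriminant \cite{Na,BH}
$$\Delta(E)=c_2(E)-\frac{r-1}{2r}\,c_1(E)^2\in H^4(X,\Q).$$

For a Higgs bundle $\fE=(E,\phi)$ and $0<s<r$, Bruzzo and Hern\'andez Ruip\'erez \cite{BH} introduced the scheme $\hgrass_s(\fE)$ of locally free Higgs quotients of rank $s$, its universal quotient $Q_s$, and the classes
$$\theta_s=c_1(Q_s)-s\delta\ \text{ on }\hgrass_s(\fE),\qquad
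\lambda_s=c_1(\Oc_{\PP Q_s}(1))-\delta\ \text{ on }\PP Q_s .$$
Their main result \cite[Thm.~1.3]{BH} asserts the equivalence of two conditions:
\begin{itemize}
\item[(N)] $\lambda_s$ is nef for all $0<s<r$;
\item[(S)] $\fE$ is semistable and $\Delta(E)=0$.
\end{itemize}
This statement cannot be proved in full, because \emph{the implication from {\rm(S)} to {\rm(N)} is false}, already in rank three on a curve of genus two (Section \ref{example}). We prove the other implication as it stands, and a corrected equivalence. For an integral closed subvariety $T\subset\hgrass_s(\fE)$, let
$$\sigma_s(T)=\lambda_s^{\,s-1+\dim T}\cdot[\PP(Q_s|_T)]$$
be the top self-intersection of $\lambda_s$ over $T$. By Kleiman's theorem, (N) implies the following condition:
\begin{itemize}
\item[(P)] $\sigma_s(T)\ge0$ for all $0<s<r$ and all integral curves and surfaces $T\subset\hgrass_s(\fE)$.
\end{itemize}

\begin{thm}\label{main}
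Conditions {\rm(P)} and {\rm(S)} are equivalent for every Higgs bundle $\fE$. When they hold, all classes $\theta_s$ are nef, and $f^\ast\fE$ is semistable for every morphism $f\colon C\to X$ from a smooth connected projective curve.
\end{thm}

The part of (P) that concerns curves says exactly that the classes $\theta_s$ are nef, so for $n=1$ this nefness characterizes semistability. The part that concerns surfaces cannot be dropped: Huang \cite{Hu} has found a Higgs bundle with $\Delta(E)\neq0$ whose pullback to every curve is semistable. For the original condition (N) we obtain the following.

\begin{thm}\label{nef}
\begin{itemize}
\item[a)] {\rm(N)} implies {\rm(S)}. Moreover, {\rm(N)} holds as soon as $\lambda_{r-1}$ is nef.
\item[b)] If $\phi=0$ or $r=2$, then {\rm(N)}, {\rm(S)} and the nefness of $\lambda_1$ are equivalent.
\item[c)] For all $r\ge3$ and $n\ge1$ there is a Higgs bundle satisfying {\rm(S)} but not {\rm(N)}.
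\end{itemize}
\end{thm}

Part b) contains the criterion for ordinary bundles \cite[Thm.~1.4]{BH}.

The main simplification is in the passage from (S) to semistability on curves. In \cite{BH} this rests on the semistability of tensor products, on Simpson's filtration by stable Higgs bundles with vanishing Chern classes \cite[Thm.~2]{Si92}, and on Hermitian--Yang--Mills metrics. Langer \cite{La15,La19} gave an algebraic proof by reduction to positive characteristic. For $\phi=0$, Fulger and Langer \cite{FL} gave another, using a strengthened Mehta--Ramanathan theorem. We use only the statement of Bogomolov's inequality. A quotient of $\fE$ along a smooth divisor $D$ defines an elementary transformation on a covering ramified to order $m$ along $D$. In the resulting inequality the degree of the quotient appears with a factor $1/m$, and every other term with a factor $1/m^2$, so it suffices to let $m$ grow. The ramification also kills the component of $\phi$ normal to $D$.

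The use of elementary transformations in restriction theorems is due to Bogomolov (see \cite[\S7.3]{HL}), and Lemma \ref{estimate} is a variant of the estimates in Langer's restriction theorem \cite{La04}. Working on a ramified covering amounts to giving the quotient a small parabolic weight, as in \cite{Bi}.

In the opposite direction, the idea of comparing a Segre number with Bogomolov's inequality comes from \cite[Lemma 4.2]{BH}. There it is applied to $\fE\otimes\fE^\ast$, through a step that uses the false implication. It is also used in \cite{BGH} when a Higgs Grassmannian has a dominant divisorial component; see \cite[\S2]{BG}, which includes the case $\phi=0$. We add that a common eigenvector of the Higgs field makes the idea work for $\fE$ itself, over every surface in $X$. Thus neither tensor products nor Simpson's filtration are needed here either.

\section{Semistability and the classes $\lambda_s$}

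\subsection{Definitions and known results}
A \emph{Higgs sheaf} is a coherent sheaf $G$ with a morphism $\phi\colon G\to G\otimes\Omega_X$ such that $\phi\wedge\phi=0$. Equivalently, the contractions $\phi_v$ with local vector fields commute. Higgs subsheaves are those preserved by all $\phi_v$. A torsion-free Higgs sheaf is \emph{semistable} if no nonzero Higgs subsheaf has greater slope with respect to $H$. Every torsion-free Higgs sheaf has a Harder--Narasimhan filtration, whose quotients are semistable Higgs sheaves of decreasing slopes. Pullbacks along $f\colon Y\to X$, and in particular restrictions, are defined by means of $f^\ast\Omega_X\to\Omega_Y$.

Besides standard intersection theory and Bertini's theorem, we use the following facts.
\begin{enumerate}
\item \emph{Bogomolov's inequality} (\cite{Si88}, \cite[Thm.~7]{La15}; for $\phi=0$ see \cite[Thm.~7.3.1]{HL}). If $n\ge2$, a semistable torsion-free Higgs sheaf $G$ satisfies $\Delta(G)\cdot H^{n-2}\ge0$.
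\item \emph{The Hodge index theorem.} If $n\ge2$, every $\Q$-divisor $B$ satisfies $B^2\cdot H^{n-2}\le(B\cdot H^{n-1})^2/H^n$.
\item \emph{Kawamata coverings} \cite[Prop.~4.1.12]{Laz}. Given a smooth divisor $D\subset X$ and $m\ge1$, there is a finite surjective morphism $g\colon Y\to X$ from a connected projective manifold such that $g^\ast D=mD'$ with $D'$ smooth.
\item \emph{Kleiman's theorem} \cite[Thm.~1.4.9]{Laz}. A nef class on a projective variety has nonnegative top self-intersection.
\item \emph{Lieberman's theorem} \cite{Li}. A numerically trivial algebraic cycle of codimension two on $X$ has zero class in $H^4(X,\Q)$.
\end{enumerate}

For a coherent sheaf $G$ on a projective manifold over $X$, or a vector bundle $G$ on any projective variety over $X$, let $\gamma_k(G)$ be the codimension $k$ part of $\ch(G)\,e^{-\delta}$. These classes are additive in exact sequences. If $G$ has rank $\rho>0$, then
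\begin{equation}\label{gamma}
\gamma_1(G)=c_1(G)-\rho\,\delta,\qquad \gamma_2(G)=\frac{\gamma_1(G)^2}{2\rho}-\Delta(G).
\end{equation}
In particular $\gamma_1(E)=0$ and $\gamma_2(E)=-\Delta(E)$. Semistability of $\fE$ means that $\gamma_1\cdot H^{n-1}$ is nonpositive on Higgs subsheaves, or equivalently, nonnegative on torsion-free Higgs quotients.

The next lemma is standard (cf.~\cite[Lemma 3.2.2]{HL} and \cite[Lemma 3.3]{BH} for the first part). We include its proof.

\begin{lemma}\label{pullback}
Let $\fE$ be semistable with respect to $H$.
\begin{itemize}
\item[a)] If $g\colon Y\to X$ is a finite surjective morphism of connected projective manifolds, then $g^\ast\fE$ is semistable with respect to $g^\ast H$.
\item[b)] If $C$ is a smooth connected projective curve, the pullback of $\fE$ to $X\times C$ is semistable with respect to $H+F$, where $F$ is the class of $X\times\{c\}$.
\end{itemize}
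\end{lemma}

\begin{proof}
a) Let $u\colon Z\to X$ be the normalization of $X$ in a Galois closure of $\C(Y)/\C(X)$. Consider the saturated subsheaves of $u^\ast E$ whose generic fibre is preserved by $\phi_v$ for all rational vector fields $v$ on $X$. This family is closed under intersections and saturated sums. Hence, among its nonzero members of maximal slope for $u^\ast H$, there is a unique largest one, $G$. By uniqueness $G$ is Galois invariant, so its generic fibre descends to $\C(X)$. Thus, outside codimension two, $G$ is the pullback of a saturated Higgs subsheaf of $\fE$, and its slope is at most that of $u^\ast E$. Since $dg$ is generically an isomorphism, a destabilizing Higgs subsheaf of $g^\ast\fE$ would give a member of the family of greater slope.

b) Let $G$ be a Higgs subsheaf of the pullback. By generic flatness, $G$ restricts to a Higgs subsheaf of $\fE$ on a general $X\times\{c\}$, and to a subsheaf of a trivial bundle on a general $\{x\}\times C$, compatibly with $c_1$. So $\gamma_1(G)$ has nonpositive degree on both terms of $(H+F)^n=nH^{n-1}F+H^n$.
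\end{proof}

\subsection{Top self-intersections}
The scheme $\hgrass_s(\fE)$ is closed in the Grassmann bundle of rank $s$ quotients of $E$. If
$$0\to K_s\to E\to Q_s\to0$$
is the universal sequence, it is defined by the vanishing of the map $K_s\to Q_s\otimes\Omega_X$ induced by $\phi$. Its points over $x$ are the subspaces of $E_x$ of codimension $s$ that are invariant under all $\phi_v$, $v\in T_xX$. Since these endomorphisms commute, \emph{every nonzero invariant subspace contains an invariant line}. In particular $\hgrass_{r-1}(\fE)\to X$ is surjective.

\begin{lemma}\label{segre}
If $T\subset\hgrass_s(\fE)$ is an integral curve, then $\sigma_s(T)=\theta_s\cdot T$. If $T$ is an integral surface, then
$$\sigma_s(T)=\left(\tfrac12\theta_s^2-\gamma_2(K_s)-\Delta(E)\right)\cdot T,$$
and for $s=r-1$ this equals $-\Delta(E)\cdot T$.
\end{lemma}

\begin{proof}
Write the Chern roots of $Q_s$ as $x_i+\delta$, so that $\prod_i(\lambda_s-x_i)=0$. The direct images of $\lambda_s^s$ and $\lambda_s^{s+1}$ on $T$ are then
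$$\sum_i x_i=\theta_s\qquad\text{and}\qquad\sum_{i\le j}x_ix_j=\tfrac12\theta_s^2+\gamma_2(Q_s).$$
By additivity, $\gamma_2(Q_s)=-\Delta(E)-\gamma_2(K_s)$ and $\gamma_1(K_s)=-\theta_s$. If $s=r-1$, then $K_s$ is a line bundle, so $\gamma_2(K_s)=\frac12\theta_s^2$.
\end{proof}

\subsection{Semistable Higgs bundles such that $\lambda_2$ is not nef}\label{example}
Let $C$ be a smooth projective curve of genus at least two, and let $L$ be a line bundle with $L^2\simeq\Omega_C$. For $r\ge3$ set
$$E=L\oplus L^{-1}\oplus\Oc_C^{\,r-2}.$$
Let $\phi$ be the isomorphism $L\to L^{-1}\otimes\Omega_C$ on the first summand, and zero on the others. Since $\phi$ is nilpotent, the only Higgs line subbundle of $L\oplus L^{-1}$ is its kernel $L^{-1}$, which has negative degree. So $\fE$ is a direct sum of stable Higgs bundles of degree zero, and (S) holds.

On the other hand, $L\oplus L^{-1}$ is a Higgs quotient of rank $2<r$. The two projections $E\to L\oplus L^{-1}\to L^{-1}$ define a section $\tau\colon C\to\PP Q_2$, and
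$$\deg\tau^\ast\lambda_2=\deg L^{-1}<0 .$$
Hence (N) fails. The pullback of $\fE$ to $C\times(\PP^1)^{n-1}$ satisfies (S) by Lemma \ref{pullback}~b), and the same curve violates (N). This proves Theorem \ref{nef}~c).

\begin{remark}
The example also contradicts the nefness of the classes $\lambda_s$ claimed in \cite[Thm.~1.2]{BH}. The argument there applies \cite[Lemma 2.8]{BH} to a quotient bundle. That lemma requires semistability as an ordinary bundle, which fails for $L\oplus L^{-1}$.
\end{remark}

\section{Restriction to divisors and curves}

We first put Bogomolov's inequality in a form that applies to all Higgs subsheaves.

\begin{lemma}\label{estimate}
Let $n\ge2$ and let $\fE$ be semistable. Every Higgs subsheaf $G\subset E$ satisfies
$$2\,\gamma_2(G)\cdot H^{n-2}\le\frac{(\gamma_1(G)\cdot H^{n-1})^2}{H^n}.$$
\end{lemma}

\begin{proof}
Let $G_i$ be the Harder--Narasimhan quotients of the Higgs sheaf $G$, let $\rho_i$ be their ranks, and set $d_i=\gamma_1(G_i)\cdot H^{n-1}$. By \eqref{gamma}, Bogomolov's inequality and the Hodge index theorem,
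$$2\,\gamma_2(G_i)\cdot H^{n-2}\le\frac{\gamma_1(G_i)^2\cdot H^{n-2}}{\rho_i}\le\frac{d_i^2}{H^n}.$$
Since $\fE$ is semistable, all $d_i$ are nonpositive, so $\sum d_i^2\le(\sum d_i)^2$. Now sum over $i$.
\end{proof}

\begin{prop}\label{divisor}
Let $n\ge2$ and let $\fE$ satisfy {\rm(S)}. For every smooth connected divisor $D\subset X$, the Higgs bundle $\fE|_D$ satisfies {\rm(S)} with respect to $H|_D$.
\end{prop}

\begin{proof}
Clearly $\Delta(E|_D)=0$. Let $Q=E|_D/K$ be a torsion-free Higgs quotient of rank $s$, and let $q=\gamma_1(Q)\cdot H^{n-2}$, computed on $D$. We must show that $q\ge0$.

Fix $m\ge2$ and a Kawamata covering $g\colon Y\to X$, of degree $N$ say, with $g^\ast D=mD'$. Let $i\colon D'\to Y$ be the inclusion. The induced map $h\colon D'\to D$ is finite and flat of degree $N/m$. Define
$$G=\ker\,(g^\ast E\to i_\ast h^\ast Q).$$

We claim that $G$ is a Higgs subsheaf of $g^\ast\fE$. In local coordinates with $D=\{z_1=0\}$, write $\phi=\sum\phi_j\,dz_j$. For $j\ge2$ the endomorphism $\phi_j|_D$ preserves $K$, so $g^\ast\phi_j$ preserves $G$. The remaining term of $g^\ast\phi$ has the factor $d(g^\ast z_1)$, which is divisible by a local equation of $D'$ because $m\ge2$. As $g^\ast E(-D')\subset G$, this term takes values in $G\otimes\Omega_Y$. The claim follows.

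The Riemann--Roch formula $\ch(i_\ast h^\ast Q)=i_\ast\bigl(h^\ast\ch(Q)\,(1-\frac12D'+\cdots)\bigr)$ and the vanishing of $\gamma_1(E)$ and $\gamma_2(E)$ give
$$\gamma_1(G)=-sD',\qquad\gamma_2(G)=-i_\ast h^\ast\gamma_1(Q)+\tfrac s2\,{D'}^2 .$$
Put $A=g^\ast H$, $a=D\cdot H^{n-1}$ and $b=D^2\cdot H^{n-2}$. Then
$$A^n=NH^n,\qquad\gamma_1(G)\cdot A^{n-1}=-\frac{Nsa}m,\qquad
\gamma_2(G)\cdot A^{n-2}=N\Bigl(-\frac qm+\frac{sb}{2m^2}\Bigr).$$
By Lemma \ref{pullback}~a) we may apply Lemma \ref{estimate} on $(Y,A)$. After multiplication by $m/N$ it reads
$$-2q\le\frac1m\Bigl(\frac{s^2a^2}{H^n}-sb\Bigr).$$
The numbers $q$, $s$, $a$, $b$ do not depend on $m$. Letting $m\to\infty$ we get $q\ge0$.
\end{proof}

\begin{corol}\label{curves}
If $\fE$ satisfies {\rm(S)}, then $f^\ast\fE$ is semistable for every morphism $f\colon C\to X$ from a smooth connected projective curve.
\end{corol}

\begin{proof}
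The pullback of $\fE$ to $X\times C$ satisfies (S) by Lemma \ref{pullback}~b), and its restriction to the graph $\Gamma$ of $f$ is $f^\ast\fE$. By Proposition \ref{divisor}, it suffices to find a chain
$$\Gamma=Z_1\subset Z_2\subset\dots\subset Z_{n+1}=X\times C$$
of connected projective manifolds with $\dim Z_j=j$. Suppose that $Z_j$ is given, with $j\ge3$. Let $\mathcal I$ be the ideal of $\Gamma$ in $Z_j$, choose an ample line bundle $M$ such that $\mathcal I\otimes M$ is globally generated, and let $Z_{j-1}$ be the zero scheme of a general section. It is smooth away from $\Gamma$ by Bertini's theorem. It is smooth along $\Gamma$ because the induced section of $\mathcal I/\mathcal I^2\otimes M$ vanishes nowhere, this bundle having rank $j-1>\dim\Gamma$. It is connected because it is an ample divisor.
\end{proof}

\section{Semistability vs.\ nefness}

\subsection*{Proof of Theorem \ref{main}}
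We first assume (P) and prove (S).

Step 1. \emph{$\fE$ is semistable.} A torsion-free Higgs quotient $Q$ of rank $s$, with $0<s<r$, is locally free outside codimension two, and there it defines a section of $\hgrass_s(\fE)$. For $k\gg0$, a general complete intersection of $n-1$ divisors in $|kH|$ avoids the exceptional set. It therefore lifts to a curve $T\subset\hgrass_s(\fE)$. By Lemma \ref{segre},
$$k^{n-1}\gamma_1(Q)\cdot H^{n-1}=\theta_s\cdot T=\sigma_s(T)\ge0 .$$

Step 2. \emph{$\Delta(E)=0$.} We may assume $n\ge2$. Let $\Sigma\subset X$ be an integral surface. Since $\hgrass_{r-1}(\fE)\to X$ is projective and surjective, some integral surface $T\subset\hgrass_{r-1}(\fE)$ maps onto $\Sigma$. By Lemma \ref{segre},
$$\deg(T/\Sigma)\;\Delta(E)\cdot\Sigma=-\sigma_{r-1}(T)\le0 .$$
So $\Delta(E)$ is nonpositive on every surface in $X$. For $k\gg0$, the surface $\Sigma$ is a component of a proper intersection of $n-2$ divisors in $|kH|$. By Step 1 and Bogomolov's inequality, $\Delta(E)$ is nonnegative on this intersection cycle. Hence it has degree zero on each component, and in particular on $\Sigma$. Thus $\Delta(E)$ is numerically trivial, and it vanishes in $H^4(X,\Q)$ by Lieberman's theorem.

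\smallskip
Now assume (S). By Corollary \ref{curves}, all pullbacks of $\fE$ to curves are semistable. We deduce (P).

Step 3. \emph{Curves.} Let $T\subset\hgrass_s(\fE)$ be an integral curve, and let $f\colon C\to X$ be the map from its normalization. The pullback of $Q_s$ to $C$ is a Higgs quotient of $f^\ast\fE$. Hence $\sigma_s(T)=\theta_s\cdot T\ge0$, and $\theta_s$ is nef.

Step 4. \emph{Surfaces.} Let $T\subset\hgrass_s(\fE)$ be an integral surface, and let $f\colon T'\to X$ be the map from a resolution of $T$. Then $f^\ast\fE$ is semistable for every ample $\Q$-divisor $A$ on $T'$, since a destabilizing quotient would still destabilize on a general curve in a large multiple of $A$. Take $A=\theta_s+\varepsilon A_0$, with $A_0$ ample and $\varepsilon>0$ rational. By Step 3, $A$ is ample and $0\le\theta_s\cdot A\le A^2$. Lemma \ref{estimate}, applied to the pullback of $K_s$, gives
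$$2\,\gamma_2(K_s)\cdot T\le\frac{(\theta_s\cdot A)^2}{A^2}\le\theta_s\cdot A .$$
As $\varepsilon\to0$ the right-hand side tends to $\theta_s^2\cdot T$. Since $\Delta(E)=0$, Lemma \ref{segre} yields $\sigma_s(T)\ge0$. \qed

\subsection*{Proof of Theorem \ref{nef}}
a) By Kleiman's theorem (N) implies (P), hence (S). For the second assertion, note that a point of $\PP Q_s$ over $x$ is a pair $K\subset W$ of subspaces of $E_x$, with $K$ invariant of codimension $s$ and $W$ a hyperplane. The class $\lambda_s$ is the pullback of $\lambda$ under the map $\PP Q_s\to\PP E$ that forgets $K$. So $\lambda_s$ is nef if and only if $\lambda$ is nef on the image of this map. Since $K$ contains an invariant line, this image lies in the image of $\PP Q_{r-1}$.

b) Condition (S) implies that $\lambda_1=\theta_1$ is nef, by Theorem \ref{main}. If $r=2$, this is (N). If $\phi=0$, then $\PP Q_1=\PP E$ and every $\lambda_s$ is a pullback of $\lambda_1=\lambda$, so the nefness of $\lambda_1$ again implies (N). Finally, (N) implies (S) by a).

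c) This was proved in Section \ref{example}. \qed

\begin{thebibliography}{99}
\bibitem{Bi} I. Biswas, \emph{Parabolic bundles as orbifold bundles}, Duke Math. J. 88 (1997), 305--325.

\bibitem{BG} U. Bruzzo and B. Gra\~na Otero, \emph{Rank 3 curve semistable Higgs bundles: the nilpotent case}, arXiv:2610.32900.

\bibitem{BGH} U. Bruzzo, B. Gra\~na Otero and D. Hern\'andez Ruip\'erez, \emph{On a conjecture about Higgs bundles for rank 2 and some inequalities}, arXiv:2208.10554.

\bibitem{BH} U. Bruzzo and D. Hern\'andez Ruip\'erez, \emph{Semistability vs.\ nefness for (Higgs) vector bundles}, Differential Geom. Appl. 24 (2006), 403--416. Statements and numbering are quoted from arXiv:math/0310040, revision of March 2005.

\bibitem{FL} M. Fulger and A. Langer, \emph{Positivity vs.\ slope semistability for bundles with vanishing discriminant}, arXiv:2112.14929.

\bibitem{Hu} P. Huang, \emph{A counterexample to the curve semistability conjecture for Higgs bundles}, arXiv:2608.22448.

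\bibitem{HL} D. Huybrechts and M. Lehn, \emph{The geometry of moduli spaces of sheaves}, 2nd ed., Cambridge University Press, 2010.

\bibitem{La04} A. Langer, \emph{Semistable sheaves in positive characteristic}, Ann. of Math. 159 (2004), 251--276.

\bibitem{La15} A. Langer, \emph{Bogomolov's inequality for Higgs sheaves in positive characteristic}, Invent. Math. 199 (2015), 889--920.

\bibitem{La19} A. Langer, \emph{Nearby cycles and semipositivity in positive characteristic}, arXiv:1902.05745.

\bibitem{Laz} R. Lazarsfeld, \emph{Positivity in algebraic geometry I}, Springer, 2004.

\bibitem{Li} D. Lieberman, \emph{Numerical and homological equivalence of algebraic cycles on Hodge manifolds}, Amer. J. Math. 90 (1968), 366--374.

\bibitem{Mi} Y. Miyaoka, \emph{The Chern classes and Kodaira dimension of a minimal variety}, in: Algebraic geometry, Sendai 1985, Adv. Stud. Pure Math. 10 (1987), 449--476.

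\bibitem{Na} N. Nakayama, \emph{Normalized tautological divisors of semi-stable vector bundles}, RIMS K\=oky\=uroku 1078 (1999), 167--173.

\bibitem{Si88} C. Simpson, \emph{Constructing variations of Hodge structure using Yang--Mills theory and applications to uniformization}, J. Amer. Math. Soc. 1 (1988), 867--918.

\bibitem{Si92} C. Simpson, \emph{Higgs bundles and local systems}, Publ. Math. IH\'ES 75 (1992), 5--95.
\end{thebibliography}
\end{document}
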